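\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\MH}{\mathcal M_{\mathrm H}}
\newcommand{\MdR}{\mathcal M_{\mathrm{dR}}}
\newcommand{\MHod}{\mathcal M_{\mathrm{Hod}}}
\newcommand{\W}{\mathrm W}
\newcommand{\VHS}{\mathsf{VHS}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}

\title[Conformal limits and circle symmetry]
{Conformal limits and the circle symmetry of Hitchin's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier and Wentworth proved that Gaiotto's $\hbar$-conformal limit exists for
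Higgs bundles that flow to a stable complex variation of Hodge structure, and
that it maps the Morse fiber over this point biholomorphically onto the partial
oper fiber. We give a short proof. Near the fixed point the twistor lines form a
smooth, circle equivariant family, and Gaiotto's connections are the rescalings
of this family. By Taylor's formula the rescalings converge to an equivariant
holomorphic polynomial. The biholomorphism then follows from the computation of
one differential. We also recover the explicit formula for the limit and the
global slice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two. The moduli spaces
$\MH$ of $\mathsf{SL}(n,\C)$-Higgs bundles and $\MdR$ of flat connections on $X$
are the fibers over $0$ and $1$ of the moduli space $\pi:\MHod\to\C$ of
$\lambda$-connections. The group $\C^*$ acts on $\MHod$, and its fixed points are
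the complex variations of Hodge structure ($\VHS$). For a fixed point $p$, put
\[
\W=\Bigl\{x\in\MHod\ \Big|\ \lim_{\xi\to0}\xi\cdot x=p\Bigr\}\ ,\qquad
\W^\lambda=\W\cap\pi^{-1}(\lambda)\ .
\]
Then $\W^0$ and $\W^1$ are the fibers over $p$ of the Morse and partial oper
stratifications \cite{Sim10}. When $p$ is a Fuchsian point, they are a Hitchin
section and a component of the space of opers.

Nonabelian Hodge theory does not in general carry $\W^0$ to $\W^1$. Gaiotto
\cite{Gai14} conjectured that a scaling limit of it does so in the Fuchsian
case. This was proved by Dumitrescu, Fredrickson, Kydonakis, Mazzeo, Mulase and
Neitzke \cite{DFK21}, and extended to every stable $p$ by Collier and Wentworth
\cite{CW19}. Our purpose is to give a simpler proof of the latter theorem. It
rests on three observations:
\begin{enumerate}
\item the twistor lines define a smooth $S^1$-equivariant map $F$, and Gaiotto's
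connections are its conjugates by the elements $R>0$ of $\C^*$;
\item for any such map on a vector space with positive weights, these conjugates
converge as $R\to0$ to the holomorphic part of its Taylor series;
\item the limit is $\C^*$-equivariant, so it parametrizes all of $\W$ as soon as
its differential at the origin is invertible.
\end{enumerate}
We now state the results.

\subsection{Conformal limits}
Let $(\dbar_E,\Phi)$ be a stable Higgs bundle. For $R>0$, write $h_R$ for the
harmonic metric of $(\dbar_E,R\Phi)$. For $\hbar\in\C^*$, Gaiotto's flat
connections are
\begin{equation}\label{eq:gaiotto}
D_{R,\hbar}=\dbar_E+\partial_E^{h_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{h_R}}\ ,
\end{equation}
and their limit as $R\to0$ is the \emph{$\hbar$-conformal limit}. The following
is \cite[Thm.\ 1.1]{CW19}, with a rate of convergence added.

\begin{Theorem}[{\sc conformal limit}]\label{thm:main}
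Let $p$ be a stable $\VHS$ and $\hbar\in\C^*$. For every Higgs bundle
$(\dbar_E,\Phi)$ with class in $\W^0$, the connections $D_{R,\hbar}$ converge as
$R\to0$ to a flat connection $D_{0,\hbar}$, with error $O(R^2)$ in every $C^m$
norm. The map $[(\dbar_E,\Phi)]\mapsto[D_{0,\hbar}]$ is a biholomorphism from
$\W^0$ onto $\W^1$.
\end{Theorem}

\subsection{Global slices}
The proof of Theorem \ref{thm:main} does not require knowing the limit
explicitly. A few more lines identify it. Let $p=[(\dbar_0,\Phi_0)]$ have
harmonic metric $h_0$, and set $D_0''=\dbar_0+\Phi_0$ and
$D_0'=\partial_0^{h_0}+\Phi_0^{*_{h_0}}$. The Bia{\l}ynicki-Birula slice of
\cite{CW19} is
\[
\Ss^+=\{u\in A^1_+\mid D_0''u+u\wedge u=0\ ,\ D_0'u=0\}\ ,
\]
where $A^1_+$ is the space of $\fsl(E)$-valued $1$-forms of positive weight
(see Section \ref{sec:fixed}). We obtain the following form of
\cite[Thm.\ 1.4 and Prop.\ 5.1]{CW19}.

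\begin{Theorem}[{\sc global slice}]\label{thm:slice}
The slice $\Ss^+$ is the graph of a polynomial map on a finite dimensional
vector space, and $(u,\lambda)\mapsto[D_0''+u+\lambda D_0']$ is a biholomorphism
$\Ss^+\times\C\to\W$. If $u\in\Ss^+$ has $(0,1)$-part $\beta$ and $(1,0)$-part
$\varphi$, then the $\hbar$-conformal limit of $(\dbar_0+\beta,\Phi_0+\varphi)$ is
\[
\dbar_0+\beta+\partial_0^{h_0}+\hbar^{-1}(\Phi_0+\varphi)+\hbar\Phi_0^{*_{h_0}}\ .
\]
\end{Theorem}

\subsection{Earlier work}
The proof in \cite{CW19} begins with normal forms for the points of $\W^0$ and
$\W^1$. The first uses Morse theory and an index computation, and the second uses
Simpson's iterated destabilizing modifications \cite{Sim10}. Two recursive gauge
fixing arguments then move both normal forms into $\Ss^+$. Finally, following
\cite{DFK21}, Hitchin's equation is solved near a degenerating family of metrics
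by inverting a triangular linearization at each point of $\Ss^+$. This strategy
has been adapted to parabolic bundles \cite{CFW24}, to quiver varieties
\cite{CD26}, and to the limit $R\to\infty$ \cite{AG26}; see \cite{KY24,Kwo25} for
other extensions.

None of these steps is needed here, and we use no result of \cite{CW19} or
\cite{DFK21}. Hitchin's equation is linearized only at $p$, where it gives the
Laplacian, and only to prove the standard fact that the harmonic metric varies
smoothly. The normal forms come out as consequences. What we quote is the
construction of the moduli space, the existence of harmonic metrics with the
associated Hodge theory, the shape of the fixed points, and Sumihiro's theorem.

Several ingredients are borrowed. The circle symmetry is due to Hitchin
\cite{Hit87}. The twisted $\C^*$-action, the positive part of the Kuranishi
family, and the use of equivariance to globalize a local isomorphism all appear
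in \cite{CW19}. Selecting Taylor coefficients by a circle action is a classical
device, familiar from Cartan's work on circular domains \cite{Car31}. Related
views of the limit are given in \cite{BBHR21}, through $\C^*$-fixed sections of
the twistor space, and in \cite{ES25}, through complex harmonic maps. Our
contribution is to derive the theorem from observations (1)--(3).

\section{Moduli spaces}

\subsection{$\lambda$-connections}
Fix a smooth bundle $E\to X$ of rank $n$ with $\det E$ trivialized. Metrics and
gauge transformations are required to have determinant one. Let $\Cs$ be the set
of operators $\D:\Omega^0(E)\to\Omega^1(E)$ that, for some $\lambda\in\C$, satisfy
\[
\D(\psi s)=(\dbar\psi+\lambda\partial\psi)\,s+\psi\,\D s
\qquad\text{for all }\psi\in C^\infty(X)\ ,
\]
and induce $\dbar+\lambda\partial$ on $\det E$. Such an operator extends to
$E$-valued forms, and it is a \emph{$\lambda$-connection} if $\D^2=0$. For
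$\lambda=1$ this is a flat connection, and for $\lambda=0$ it is a Higgs bundle
$D''=\dbar_E+\Phi$. A $\lambda$-connection is \emph{stable} if its proper nonzero
invariant subbundles have negative degree. The $\C^*$-action is
\[
\xi\cdot\D=\D^{0,1}+\xi\,\D^{1,0}\ .
\]
It multiplies $\lambda$ by $\xi$, preserves stability, and commutes with gauge
transformations. We use the following standard properties of the moduli space.

\begin{Theorem}[\cite{Nit91,Sim94,Sim97}]\label{thm:moduli}
The space $\MHod$ is quasiprojective, and $\pi$ and the $\C^*$-action are
algebraic. Moreover:
\begin{enumerate}
\item Stability is an open condition in families. The gauge equivalence classes
of stable $\lambda$-connections form an open subset of $\MHod$, and a holomorphic
family of stable $\lambda$-connections induces a holomorphic map to it.
\item At a stable Higgs bundle $D''$, the space $\MHod$ is smooth and $\pi$ is a
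submersion. The kernel $T_{[D'']}\MH$ of $d\pi$ is
$H^1(\Omega^\bullet(\fsl(E)),D'')$, and the tangent vector to a family of Higgs
bundles through $D''$ is the class of its derivative.
\end{enumerate}
\end{Theorem}

\subsection{Nonabelian Hodge correspondence}
Given a Higgs bundle $D''=\dbar_E+\Phi$ and a metric $h$, let
$\dbar_E+\partial_E^h$ be the Chern connection and put
$D'=\partial_E^h+\Phi^{*_h}$. Then $(D')^2=0$. The metric is \emph{harmonic} if
it solves Hitchin's equation
\begin{equation}\label{eq:hitchin}
[D'',D']=F_{(\dbar_E,h)}+[\Phi,\Phi^{*_h}]=0\ .
\end{equation}

\begin{Theorem}[\cite{Hit87,Sim88}]\label{thm:nhc}
A stable Higgs bundle has a unique harmonic metric.
\end{Theorem}

With this metric, $\tau(D'',\lambda):=D''+\lambda D'$ is a $\lambda$-connection
for every $\lambda$. This is the \emph{twistor line} through $D''$. By
uniqueness, $\tau$ commutes with gauge transformations.

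Let $\xi\in\C^*$ and $R=|\xi|$. Equation \eqref{eq:hitchin} for
$(\dbar_E,\xi\Phi)$ depends only on $R$, so its solution is $h_R$. Hence
$\tau(\xi\cdot D'',\xi\lambda)=\dbar_E+\xi\Phi+\xi\lambda\partial_E^{h_R}
+\lambda R^2\Phi^{*_{h_R}}$, that is,
\begin{equation}\label{eq:key}
\xi^{-1}\cdot\tau(\xi\cdot D'',\xi\lambda)
=D''+\lambda\bigl(\partial_E^{h_R}+R^2\Phi^{*_{h_R}}\bigr)\ .
\end{equation}
For $R=1$ this says that $\tau$ is $S^1$-equivariant. For $\lambda=\hbar$ the
right hand side is $\hbar\cdot D_{R,\hbar}$.

\subsection{Fixed points of the $\C^*$-action}\label{sec:fixed}
From now on $p=[D_0'']$ is a stable fixed point, and $h_0$, $D_0'$ are as in the
Introduction. Unmarked adjoints refer to $h_0$. By \cite[Lemma 4.1]{Sim92} there
is a holomorphic splitting $E=E_1\oplus\cdots\oplus E_\ell$ with
$\Phi_0(E_j)\subset E_{j+1}\otimes K$. Let $g_\xi$ act on $E_j$ by $\xi^{-j}$,
and define a second action on $\Cs$ by
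\[
\xi\star\D=g_\xi\circ(\xi\cdot\D)\circ g_\xi^{-1}\ .
\]
A constant multiple of $g_\xi$ has determinant one, so $\star$ induces the
original action on $\MHod$. It fixes $D_0''$. For $|\xi|=1$, uniqueness of $h_0$
then shows that $g_\xi$ is unitary, so the splitting is orthogonal.

Put $A^d=\Omega^d(\fsl(E))$, and let $\xi\star a=\xi^rg_\xi ag_\xi^{-1}$ for a
form $a$ of type $(r,s)$. Thus $(r,s)$-forms with values in $\Hom(E_i,E_j)$ have
\emph{weight} $i-j+r$. We write $a_k$ for the weight $k$ component of $a$, and
use a subscript $+$ for the sum of the positive weight spaces. Only finitely many
weights occur, and they add under wedge product. The operator $D_0''$ preserves
weights, and $D_0'$ raises them by one. Every element of $\Cs$ is uniquely
$D_0''+\lambda D_0'+a$ with $a\in A^1$, and
\[
\xi\star(D_0''+\lambda D_0'+a)=D_0''+\xi\lambda D_0'+\xi\star a\ .
\]
In this way we regard $\Cs=\C\oplus A^1$ as a linear representation of $\C^*$
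with origin $D_0''$.

\subsection{The stable manifold of a $\VHS$}
The next statement is a special case of a theorem of Bia{\l}ynicki-Birula
\cite{BB73}. We recall its short proof.

\begin{Proposition}\label{prop:bb}
The set $\W$ is a complex submanifold of the smooth locus of $\MHod$, and
$T_p\W=(T_p\MHod)_+$.
\end{Proposition}

\begin{proof}
A smooth $\C^*$-variety is covered by invariant affine open sets \cite{Sum74}.
Let $U$ be such a neighborhood of $p$ in the smooth locus. Being open and
invariant, $U$ contains $\W$. The regular functions on $U$ are spanned by weight
vectors. We may therefore choose regular functions $z_i$ with
$z_i(\xi\cdot x)=\xi^{w_i}z_i(x)$ that are coordinates on a polydisc centered at
$p$. If $x\in\W$, then $z_i(x)=0$ whenever $w_i\le0$. Conversely, if a point $x$
of the polydisc satisfies these equations, its coordinates shrink along the path
$R\cdot x$, $0<R\le1$. The path thus stays in the polydisc and tends to $p$. This
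proves the claim near $p$, and the action moves any point of $\W$ close to $p$.
\end{proof}

\section{Deformation theory}

\subsection{The Kuranishi family at a $\VHS$}
Fix a K\"ahler metric on $X$. The complex $(A^\bullet,D_0'')$ is elliptic, and
it satisfies the K\"ahler identity $(D_0'')^*=-i[\Lambda,D_0']$
\cite[\S\S1--2]{Sim92}. Denote its Laplacian, Green's operator and harmonic
spaces by $\Delta$, $G$ and $\Hh^d$. A stable Higgs bundle has only scalar
endomorphisms, so $\Hh^0=0$, and $\Hh^2=0$ by Serre duality. In particular,
\begin{equation}\label{eq:laplace}
\Delta=i\Lambda D_0''D_0'\ \text{ is invertible on }A^0\ ,\qquad
D_0''(D_0'')^*G=1\ \text{ on }A^2\ .
\end{equation}
The circle acts unitarily, so $(D_0'')^*$ and $G$ preserve weights. By Theorem
\ref{thm:moduli} (2), $T_p\MH=\Hh^1$ as representations of $\C^*$. Set
\[
V=\Hh^1_+=(T_p\MH)_+\ .
\]
For $v\in V$, define $u=u(v)\in A^1_+$ by Kuranishi's recursion \cite{Kur65}:
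\begin{equation}\label{eq:recursion}
u_k=v_k-(D_0'')^*G\sum_{0<j<k}u_j\wedge u_{k-j}\ ,\qquad k\ge1\ .
\end{equation}

\begin{Lemma}\label{lem:family}
The map $u$ is a $\C^*$-equivariant holomorphic polynomial with
$u(v)=v+O(|v|^2)$. Each $D_v'':=D_0''+u(v)$ is a stable Higgs bundle.
\end{Lemma}

\begin{proof}
There are finitely many weights, so the first claim follows by induction on $k$.
Applying $D_0''$ to \eqref{eq:recursion} and using \eqref{eq:laplace} gives
$(D_v'')^2=D_0''u+u\wedge u=0$. Finally, $\xi\star D_v''=D''_{\xi\star v}$ is
stable for small $\xi$ by openness, and hence so is $D_v''$.
\end{proof}

\subsection{Variation of the harmonic metric}
Write $u(v)=\beta+\varphi$ with $\beta$ of type $(0,1)$ and $\varphi$ of type
$(1,0)$, and put $u^\dagger=\varphi^*-\beta^*$. Any metric has the form
$h=h_0(e^f\,\cdot\,,\cdot)$ with $f$ traceless and $h_0$-hermitian. The operator
$D'$ attached to $D_v''$ and $h$ is then
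\begin{equation}\label{eq:Dprime}
e^{-f}\circ(D_0'+u^\dagger)\circ e^{f}\ .
\end{equation}
Let $f(v)$ correspond to the harmonic metric of $D_v''$, so that $f(0)=0$.

\begin{Lemma}\label{lem:smooth}
For each $m$, the map $f:V\to C^m(\fsl(E))$ is smooth near $0$.
\end{Lemma}

\begin{proof}
Consider
\[
N(v,f)=i\Lambda\,e^{f/2}\bigl[D_v''\,,\,e^{-f}\circ(D_0'+u^\dagger)\circ e^f\bigr]e^{-f/2}\ .
\]
By the first equality in \eqref{eq:hitchin}, $i\Lambda$ of the bracket is
traceless and $h$-hermitian, so $N(v,f)$ is traceless and $h_0$-hermitian. On
sections of this kind, $N$ is a smooth map
$V\times C^{m+2,\alpha}\to C^{m,\alpha}$. It vanishes at $(0,0)$, where its
derivative in $f$ is $i\Lambda D_0''D_0'$. This is an isomorphism by
\eqref{eq:laplace}. The implicit function theorem gives a solution of $N=0$
depending smoothly on $v$ near $0$. By elliptic regularity and the uniqueness in
Theorem \ref{thm:nhc}, this solution is $f(v)$.
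\end{proof}

\section{Conformal limits}

\subsection{Rescaling equivariant maps}
The existence of the limit comes from the following lemma of calculus.

\begin{Lemma}\label{lem:taylor}
Let $\C^*$ act linearly on a finite dimensional space $Y$ with positive weights,
and on a complex Banach space $B$ that is a finite sum of closed weight spaces.
Suppose $F:Y\to B$ is $S^1$-equivariant and smooth near $0$. Then there is a
$\C^*$-equivariant holomorphic polynomial $\widehat F:Y\to B$ such that, for each
$y\in Y$,
\[
R^{-1}\star F(R\star y)=\widehat F(y)+O(R^2)\qquad\text{as }R\to0\ .
\]
\end{Lemma}

\begin{proof}
Working one component at a time, we may assume that $B$ has a single weight $k$.
Choose linear coordinates $y_i$ of weights $w_i\ge1$. For a multi-index $a$, put
$w(a)=\sum a_iw_i$. Taylor's formula gives
\[
F(y)=\sum_{|a|+|b|\le|k|+1}C_{ab}\,y^a\bar y^{\,b}+O\bigl(|y|^{|k|+2}\bigr)\ .
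\]
Since $F(e^{i\theta}\star y)=e^{ik\theta}F(y)$, uniqueness of the Taylor
polynomial forces $C_{ab}=0$ unless $w(a)-w(b)=k$. For the remaining terms,
$w(a)+w(b)-k=2w(b)$. As $|R\star y|=O(R)$, we get
\[
R^{-k}F(R\star y)=\sum_{|a|+|b|\le|k|+1}R^{2w(b)}\,C_{ab}\,y^a\bar y^{\,b}+O(R^2)\ .
\]
The terms with $b\ne0$ are $O(R^2)$. Take
$\widehat F(y)=\sum_{w(a)=k}C_{a0}\,y^a$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y=V\times\C$, where the second factor has weight one, and define
\[
F:Y\longrightarrow\Cs\ ,\qquad F(v,\lambda)=\tau(D_v'',\lambda)\ .
\]

\smallskip\noindent\emph{Step 1: convergence.}
Since $\tau$ commutes with gauge transformations, \eqref{eq:key} remains true
with $\star$ in place of the original action. Also
$\xi\star D_v''=D''_{\xi\star v}$. Therefore
\begin{equation}\label{eq:rescale}
\xi^{-1}\star F\bigl(\xi\star(v,\lambda)\bigr)=D_v''+\lambda D'_{v,|\xi|}\ ,
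\end{equation}
where $D'_{v,R}$ denotes the operator $\partial_E^{h_R}+R^2\Phi^{*_{h_R}}$ formed
from the Higgs bundle $D_v''$. The case $|\xi|=1$ shows that $F$ is
$S^1$-equivariant. By \eqref{eq:Dprime} and Lemma \ref{lem:smooth}, $F$ is smooth
near $0$ as a map into the $C^m$ completion of $\Cs=\C\oplus A^1$, for each $m$.
Lemma \ref{lem:taylor} now gives
\begin{equation}\label{eq:limit}
D_v''+\lambda D'_{v,R}=\widehat F(v,\lambda)+O(R^2)
\end{equation}
in every $C^m$ norm. The limit does not depend on $m$, so $\widehat F$ is an
equivariant holomorphic polynomial with values in $\Cs$ itself. For
$\lambda=\hbar$, the left side of \eqref{eq:limit} is $\hbar\cdot D_{R,\hbar}$.
Hence the $\hbar$-conformal limit of $D_v''$ exists and equals
$\hbar^{-1}\cdot\widehat F(v,\hbar)$.

\smallskip\noindent\emph{Step 2: $\widehat F$ parametrizes $\W$.}
As a limit of $\lambda$-connections, $\widehat F(v,\lambda)$ is a
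$\lambda$-connection. For $y\in Y$, the operators
$\xi\star\widehat F(y)=\widehat F(\xi\star y)$ tend to $D_0''$ as $\xi\to0$. So
$\widehat F(y)$ is stable, and its class lies in $\W$. We obtain an equivariant
holomorphic map
\[
c:Y\longrightarrow\W\ ,\qquad c(y)=[\widehat F(y)]\ .
\]
By \eqref{eq:limit}, it satisfies $c(v,0)=[D_v'']$ and $\pi(c(v,\lambda))=\lambda$.

Proposition \ref{prop:bb} shows that $T_p\W\cap\ker d\pi=(T_p\MH)_+=V$. The
differential $dc_0$ is the identity on $V$, because $u(v)=v+O(|v|^2)$, and
$d\pi\circ dc_0$ is the projection to $\C$. So $dc_0$ is an isomorphism, and $c$
maps a neighborhood of $0$ biholomorphically onto a neighborhood of $p$ in $\W$.

For small $\xi$, any given points of $Y$ or $\W$ are carried into these
neighborhoods. If $c(y)=c(y')$, then $c(\xi\star y)=c(\xi\star y')$, so $y=y'$.
If $x\in\W$, then $\xi\cdot x=c(y)$ for some $y$, so $x=c(\xi^{-1}\star y)$. Thus
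$c$ is a holomorphic bijection of complex manifolds, hence a biholomorphism.

\smallskip\noindent\emph{Step 3: conclusion.}
Since $\pi(c(v,\lambda))=\lambda$, each $c_\lambda=c(\,\cdot\,,\lambda)$ is a
biholomorphism $V\to\W^\lambda$. In particular, every Higgs bundle with class in
$\W^0$ is gauge equivalent to some $D_v''$. One gauge transformation, independent
of $R$, then relates the two families \eqref{eq:gaiotto}, and Step 1 gives the
asserted convergence. On moduli, the conformal limit is the composition of
biholomorphisms
\[
\W^0\xrightarrow{\ c_0^{-1}\ }V\xrightarrow{\ c_\hbar\ }\W^\hbar
\xrightarrow{\ \hbar^{-1}\cdot\ }\W^1\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
By \eqref{eq:recursion}, $u(v)$ has harmonic part $v$ and is killed by
$(D_0'')^*$. On $1$-forms, the K\"ahler identity gives $\ker(D_0'')^*=\ker D_0'$.
So $u(v)\in\Ss^+$. Conversely, if $u\in\Ss^+$ has harmonic part $v$, its Hodge
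decomposition reads $u=v-(D_0'')^*G(u\wedge u)$, which is \eqref{eq:recursion}.
Hence $\Ss^+=u(V)$ is a polynomial graph over $V$. In view of the previous proof,
it remains to show that $D'_{v,R}\to D_0'$.

For $|\xi|=1$ the transformation $g_\xi$ is unitary, so
$f(\xi\star v)=\xi\star f(v)$ by uniqueness of harmonic metrics. By Lemmas
\ref{lem:smooth} and \ref{lem:taylor}, the sections
$f_R=R^{-1}\star f(R\star v)$ converge smoothly to $\hat f=\widehat f(v)$. Since
$\xi\star\hat f=\widehat f(\xi\star v)\to f(0)=0$ as $\xi\to0$, we have
$\hat f\in A^0_+$. Now $D_0'$ has weight $1$ and $(u_k)^\dagger$ has weight
$1-k$. Substituting \eqref{eq:Dprime} into \eqref{eq:rescale} therefore gives
\[
D'_{v,R}=e^{-f_R}\circ\Bigl(D_0'+\sum_{k\ge1}R^{2k}(u_k)^\dagger\Bigr)\circ e^{f_R}
\ \longrightarrow\ D_0'+a\ ,\qquad a=e^{-\hat f}D_0'(e^{\hat f})\ .
\]
Since $D_0'u=0$, the coefficient of $\lambda$ in $\widehat F(v,\lambda)^2=0$ is
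\begin{equation}\label{eq:flat}
D_0''a+[u,a]=0\ .
\end{equation}
We finish with a lowest weight argument, as in \cite[Lemma 5.2]{CW19}. Suppose
that $\hat f\neq0$, and let $\hat f_k$, $k\ge1$, be its lowest nonzero component.
Then $a=D_0'\hat f_k$ up to terms of weight greater than $k+1$. As $u$ has
positive weights, the weight $k+1$ part of \eqref{eq:flat} is
$D_0''D_0'\hat f_k=0$. This contradicts \eqref{eq:laplace}. So $\hat f=0$ and
$a=0$.
\end{proof}

\begin{thebibliography}{BBHR21}

\bibitem[AG26]{AG26}
N.~Alonso-Garcia, \emph{The upward conformal limit}, arXiv:2611.26993.

\bibitem[BB73]{BB73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BBHR21]{BBHR21}
F.~Beck, I.~Biswas, S.~Heller, and M.~R\"oser, \emph{Geometry of the space of
sections of twistor spaces with circle action}, arXiv:2102.10853.

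\bibitem[Car31]{Car31}
H.~Cartan, \emph{Les fonctions de deux variables complexes et le probl\`eme de la
repr\'esentation analytique}, J. Math. Pures Appl. \textbf{10} (1931), 1--114.

\bibitem[CD26]{CD26}
S.~Chatzimarkou and P.~Dimakis, \emph{The conformal limit for Nakajima quiver
varieties}, arXiv:2604.17006.

\bibitem[CFW24]{CFW24}
B.~Collier, L.~Fredrickson, and R.~Wentworth, \emph{Conformal limits for
parabolic $\mathsf{SL}(n,\C)$-Higgs bundles}, arXiv:2407.16798.

\bibitem[CW19]{CW19}
B.~Collier and R.~Wentworth, \emph{Conformal limits and the
Bia{\l}ynicki-Birula stratification of the space of $\lambda$-connections},
Adv. Math. \textbf{350} (2019), 1193--1225. Numbering as in arXiv:1808.01622.

\bibitem[DFK$^+$21]{DFK21}
O.~Dumitrescu, L.~Fredrickson, G.~Kydonakis, R.~Mazzeo, M.~Mulase, and
A.~Neitzke, \emph{From the Hitchin section to opers through nonabelian Hodge},
J. Differential Geom. \textbf{117} (2021), 223--253.

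\bibitem[ES25]{ES25}
C.~El Emam and N.~Sagman, \emph{Complex harmonic maps and rank 2 higher
Teichm\"uller theory}, arXiv:2506.11746.

\bibitem[Gai14]{Gai14}
D.~Gaiotto, \emph{Opers and TBA}, arXiv:1403.6137.

\bibitem[Hit87]{Hit87}
N.~Hitchin, \emph{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem[Kur65]{Kur65}
M.~Kuranishi, \emph{New proof for the existence of locally complete families of
complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer,
1965, 142--154.

\bibitem[Kwo25]{Kwo25}
S.~Kwong, \emph{Singular Lagrangians in the Hitchin moduli space and conformal
limits}, arXiv:2504.14472.

\bibitem[KY24]{KY24}
G.~Kydonakis and M.~Yang, \emph{Conformal limits in Cayley components and
$\Theta$-positive opers}, arXiv:2408.06198.

\bibitem[Nit91]{Nit91}
N.~Nitsure, \emph{Moduli space of semistable pairs on a curve},
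Proc. London Math. Soc. \textbf{62} (1991), 275--300.

\bibitem[Sim88]{Sim88}
C.~Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills
theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1}
(1988), 867--918.

\bibitem[Sim92]{Sim92}
C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES
\textbf{75} (1992), 5--95.

\bibitem[Sim94]{Sim94}
C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth
projective variety I, II}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129, and
\textbf{80} (1994), 5--79.

\bibitem[Sim97]{Sim97}
C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology},
Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem[Sim10]{Sim10}
C.~Simpson, \emph{Iterated destabilizing modifications for vector bundles with
connection}, Contemp. Math. \textbf{522}, Amer. Math. Soc., 2010, 183--206.

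\bibitem[Sum74]{Sum74}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14}
(1974), 1--28.

\end{thebibliography}

\end{document}
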